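# Large deviations of the largest eigenvalue for variance profiles with general sub-Gaussian entries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ducatez, Guionnet and Husson proved a large deviation principle (LDP) for the largest eigenvalue of a symmetric random matrix with a piecewise continuous variance profile and *sharp* sub-Gaussian entries. We prove the LDP without sharpness, and we allow a diagonal deformation. For arbitrary bounded profiles, with no continuity or convergence assumption, we reduce the upper deviations to a deterministic variational problem. We also prove continuity of the rate function at the spectral edge, and show that the Gaussian rate can fail at every point above the edge.

## 1. Introduction and results

Let $X$ be a real symmetric $N\times N$ matrix with independent centered entries $(X_{ij})_{i\le j}$, and let $D=\mathrm{diag}(a_1,\dots,a_N)$ be deterministic. All data may depend on $N$. Put
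$$W=X/\sqrt N,\qquad H=D+W,\qquad \lambda=\lambda_{\max}(H),\qquad \Lambda_{ij}(\tau)=\log\mathbb Ee^{\tau X_{ij}}.$$
Throughout we assume:

**(A)** There is $K$ such that $|a_i|\le K$ and $\Lambda_{ij}(\tau)\le K\tau^2$ for all $N,i,j,\tau$.

An entry is *sharp* sub-Gaussian if $\Lambda_{ij}(\tau)\le \mathrm{Var}(X_{ij})\tau^2/2$. This excludes, for example, every law with nonzero third moment.

### 1.1 Previous results

For sharp entries and a constant profile, the LDP at speed $N$ is due to Guionnet and Husson [GH]. Diagonal deformations were added in [McK, HM]. After partial results of Husson [H], Ducatez, Guionnet and Husson [DGH] treated all piecewise continuous profiles, with sharp entries and $D=0$.

Without sharpness, the best result is that of Cook, Ducatez and Guionnet [CDG], following [AGH]. Their LDP is for i.i.d. entries and $D=0$, under three conditions:

- $\Lambda''$ is bounded;
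- $\Lambda(\tau)/\tau^2$ has the same limit at $+\infty$ and $-\infty$;
- the supremum of $\Lambda(\tau)/\tau^2$ is approached on $\tau>0$.

This covers centered Erdős–Rényi matrices with $p\le1/2$. The later extensions [GHR1, GHR2] concern Gaussian entries. I know of no LDP at speed $N$ for a nonconstant profile with non-sharp entries.

### 1.2 The large deviation principle

We use two hypotheses, one on the profile and one on the entry laws.

**(P)** There are a compact metric space $U$, a probability measure $\alpha$ of full support, a continuous $a:U\to\mathbb R$, a continuous symmetric $\sigma:U^2\to[0,\infty)$, and sites $u_i\in U$ such that
$$\frac1N\sum_i\delta_{u_i}\to\alpha,\qquad \max_i|a_i-a(u_i)|\to0,\qquad \max_{i<j}|\mathrm{Var}X_{ij}-\sigma(u_i,u_j)|\to0 .$$

Piecewise continuous profiles correspond to a disjoint union $U$ of closed intervals.

**(T)** There are real continuous functions $\psi$ on $U^2\times[-\infty,\infty]$ and $\psi_\Delta$ on $U\times[-\infty,\infty]$, with $\psi$ symmetric in the sites and $\psi(\cdot,\cdot,0)=\sigma$, such that, uniformly in $i\ne j$ and $\tau\neq0$,
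$$2\Lambda_{ij}(\tau)/\tau^2=\psi(u_i,u_j,\tau)+o(1),\qquad 2\Lambda_{ii}(\tau)/\tau^2=\psi_\Delta(u_i,\tau)+o(1).$$

Condition (T) holds for $X_{ij}=\sqrt{\sigma(u_i,u_j)}\,\xi_{ij}$ with i.i.d. standardized $\xi_{ij}$, as soon as $\tau^{-2}\log\mathbb Ee^{\tau\xi_{12}}$ has finite limits at $\pm\infty$. In particular, every bounded law is allowed. A bipartite profile then gives sample covariance matrices. Condition (T) also holds for centered Bernoulli$(p(u_i,u_j))$ entries with any continuous $p$, hence for all dense stochastic block models.

Write $Sf(u)=\int\sigma(u,v)f(v)\,\alpha(dv)$. By [AEK, Theorem 2.1], the Dyson equation
$$1/m(u,z)=z-a(u)-Sm(u,z)$$
has a unique solution of the form $m(u,z)=\int(z-s)^{-1}\mu_u(ds)$. The $\mu_u$ are probability measures, supported in an interval that depends only on bounds for $a$ and $\sigma$. Let $r=\sup\bigcup_u\operatorname{supp}\mu_u$.

Let $h$ denote differential entropy. For a square-integrable real variable $\mathsf Y$, an independent standard Gaussian $\xi$, and $m>0$, define the mutual information
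$$\iota(\mathsf Y,m)=h(\mathsf Y+\sqrt m\,\xi)-h(\sqrt m\,\xi).$$

A *configuration* $\omega$ consists of:

- a random pair $(\mathsf u,\mathsf Y)$ with $\mathsf u\sim\alpha$ and $\mathbb E\mathsf Y^2<\infty$ (we write $\mathsf Y_u$ for $\mathsf Y$ conditioned on $\mathsf u=u$);
- finitely many *atoms* $(v_k,e_k,s_k,c_k)\in U\times\{0,1\}\times(\mathbb R\setminus\{0\})\times(0,\infty)$, with $c_k=s_k^2$ when $e_k=1$.

It describes a multiple of the top eigenvector. A typical coordinate at site $u$ has the law of $\mathsf Y_u$. An atom with $e_k=0$ stands for $c_k\sqrt N/s_k^2$ coordinates equal to $s_kN^{1/4}$. An atom with $e_k=1$ stands for one coordinate equal to $s_k\sqrt N$.

Put $|\omega|^2=\mathbb E\mathsf Y^2+\sum c_k$. Define $t\omega$ by replacing $\mathsf Y,s_k,c_k$ with $t\mathsf Y,ts_k,t^2c_k$.

For $x>r$ let $m=m(\cdot,x)$ and $Z=\mathsf Y+\sqrt{m(\mathsf u)}\,\xi$. Let $(\mathsf u',Z')$ be an independent copy of $(\mathsf u,Z)$, and set
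$$\Psi_{kl}=\begin{cases}\psi(v_k,v_l,s_ks_l)&\text{if }e_k=e_l=0,\\ \frac12\psi_\Delta(v_k,+\infty)&\text{if }k=l,\ e_k=1,\\ \psi(v_k,v_l,\operatorname{sgn}(s_ks_l)\infty)&\text{otherwise,}\end{cases}$$
$$\mathcal L(\omega)=\tfrac14\mathbb E[\sigma(\mathsf u,\mathsf u')Z^2Z'^2]+\tfrac12\sum_kc_k\mathbb E[Z^2\psi(v_k,\mathsf u,e_ks_kZ)]+\tfrac14\sum_{k,l}c_kc_l\Psi_{kl},$$
$$F_x(\omega)=\tfrac12\mathbb E[(x-a(\mathsf u))\mathsf Y^2]+\tfrac12\sum_kc_k(x-a(v_k))-\mathcal L(\omega)+\tfrac14\langle m,Sm\rangle-\int\iota(\mathsf Y_u,m(u))\,\alpha(du).$$
Inner products of functions are in $L^2(\alpha)$. Finally, define
$$I_T(x)=\inf_{|\omega|\ge T}\ \sup_{0<t\le1}F_x(t\omega),\qquad I(x)=\lim_{T\uparrow\infty}I_T(x),$$
and put $I(r)=0$ and $I=\infty$ on $(-\infty,r)$.

**Theorem 1.** Under (A), (P) and (T), $\lambda$ satisfies the LDP with speed $N$ and good rate function $I$. The function $I$ is positive and nondecreasing on $(r,\infty)$.

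This is new even for i.i.d. entries. Of the three conditions of [CDG], only the existence of the two limits remains. For example, Erdős–Rényi matrices with $p>1/2$ are covered.

*Remark.* Condition (T) cannot simply be deleted. Take $D=0$ and standard Gaussian off-diagonal entries. Let each diagonal entry take each value $\pm b_k$ with probability $e^{-\varepsilon b_k^2}$, and be $0$ otherwise, where $b_{k+1}/b_k\to\infty$. Along $N=\lfloor b_kb_{k+1}\rfloor$ the diagonal is negligible at speed $N$, so the GOE rate applies. Along $N=\lfloor b_k^2/9\rfloor$ we have $\mathbb P(\lambda\ge3)\ge e^{-9\varepsilon (N+1)}$. For small $\varepsilon$ there is no LDP.

### 1.3 Arbitrary profiles

Now drop (P) and (T). Let $m_i(z),\mu_i,r_N$ come from the Dyson equation on $\{1,\dots,N\}$ with the uniform measure and data $a_i$, $\sigma_{ij}=\mathrm{Var}X_{ij}$. Put $\bar r=\limsup r_N$.

For $g\in\mathbb R^N$ write $\|g\|^2=N^{-1}\sum g_i^2$, and define
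$$L(g)=\log\mathbb Ee^{g^\top Wg/2}=\sum_{i<j}\Lambda_{ij}\Big(\frac{g_ig_j}{\sqrt N}\Big)+\sum_i\Lambda_{ii}\Big(\frac{g_i^2}{2\sqrt N}\Big),\qquad V_z(g)=\tfrac12g^\top(z-D)g-L(g).$$
Let $\gamma^z_i=\sqrt{m_i(z)}\,\xi_i$, with i.i.d. standard Gaussians $\xi_i$ independent of everything else. Let $\mathcal Y_R$ be the set of random vectors with independent coordinates, each of which is either constant or bounded by $R$ in absolute value. Define
$$F_{N,x}(Y)=\frac1N\Big[\mathbb EV_x(Y+\gamma^x)-\mathbb EV_x(\gamma^x)-\sum_i\iota(Y_i,m_i(x))\Big],$$
$$I_{N,T,R}(x)=\inf\Big\{\sup_{0\le t\le1}F_{N,x}(tY):\ Y\in\mathcal Y_R,\ \mathbb E\|Y\|^2\ge T^2\Big\}.$$
This is nondecreasing in $T$ and nonincreasing in $R$. By scaling $Y$ down, we may always assume $\mathbb E\|Y\|^2=T^2$.

**Theorem 2.** Assume (A) and
$$\lim_{\rho\to\infty}\limsup_N\ \max_{i,j}\sup_{|\tau|\ge\rho}\Lambda_{ij}''(\tau)/\tau^2=0.\tag{R}$$
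Then for every $x>\bar r$,
$$\lim_{\delta\downarrow0}\limsup_N\Big(-\frac1N\log\mathbb P(|\lambda-x|\le\delta)\Big)=\lim_{T\to\infty}\lim_{R\to\infty}\limsup_NI_{N,T,R}(x).$$
The same holds with $\liminf_N$ on both sides.

Condition (R) holds for uniformly bounded entries and for Gaussian entries, however the variances are arranged.

### 1.4 Comparison with the Gaussian rate

Assume (P). For $x>r$ and $0\le q\in L^1(\alpha)$ let
$$\Phi_x(q)=\tfrac12\int(q-\log(1+q))\,d\alpha-\tfrac14\langle mq,S(mq)\rangle,\qquad I_G(x)=\inf_{q\neq0}\sup_{\theta\ge0}\Phi_x(\theta q).$$
Extend $I_G$ to $x\le r$ as we did $I$. For $a=0$ this is the rate function of [DGH]: take $q$ to be $2\widehat\theta/m$ times the density of their probability measure.

**Theorem 3.** Assume (A) and (P).

(a) If $\Lambda_{ij}(\tau)\le\frac12(1+1_{i=j})(\sigma(u_i,u_j)+o(1))\tau^2$ uniformly, then the LDP holds with rate $I_G$. Condition (T) is not needed.

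(b) Assume (T). For every $M$ there is $c_M>0$ such that $\min(I_G(x),c_M)\le I(x)\le I_G(x)$ whenever $x>r$ and $\max_um(u,x)\le M$.

(c) Suppose that $a=0$ and $\sigma\not\equiv0$, or that no row $\sigma(u,\cdot)$ vanishes identically. Then $I_G(x)\to0$ as $x\downarrow r$. Hence, under (T), also $I(x)\to0$, and $I=I_G$ near $r$ if $m$ stays bounded as $x\downarrow r$.

(d) Assume (T) with $\sigma\equiv1$, with $\psi$ independent of the sites, and with $\psi(\tau_0)>1$ for some $\tau_0>0$. If $\int(\max a-a)^{-2}d\alpha\le1$, then $I(x)<I_G(x)$ for **every** $x>r$.

Part (a) contains the LDP of [DGH]. Part (c) proves the continuity at the edge left open at the end of their Section 6. Part (d) contrasts with undeformed Wigner matrices, whose rate is Gaussian near the edge [CDG]. Its condition on $a$ holds, for instance, for $U=[0,1]$, $\alpha=3u^2du$, $a(u)=-2u$.

**Method.** Rank-one tilting comes from [GH]. From [CDG] I take three ideas: conditioning on low-entropy data of the eigenvector, choosing the tilt by continuity, and separating scales by pigeonholing. The pinning argument in Section 3 is from [Mo, RT]. There are two new steps. An entropy inequality for a Gaussian vector with covariance $(z-H)^{-1}$ replaces spherical integrals. A geometric crossing argument gives the lower bound without computing or coupling tilted eigenvalues.

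## 2. Preliminaries

We use three known facts.

- Under (A), $\mathbb P(\lambda>r_N+\varepsilon)\to0$ for every $\varepsilon>0$ [AEKN, Theorem 4.7].
- Under (A), $\mathbb P(\|H\|_{op}>B)\le e^{-cB^2N}$ for all large $B$, by the standard net argument.
- A convex $1$-Lipschitz function of independent variables in $[-\kappa,\kappa]$ deviates from its median by more than $s$ with probability at most $4e^{-s^2/(16\kappa^2)}$ [Ta, Theorem 6.6].

By (A) and convexity, $|\Lambda_{ij}'(\tau)|\le4K|\tau|$. Also $\Lambda_{ij}(\tau)=\sigma_{ij}\tau^2/2+O(|\tau|^3)$ uniformly. In particular,
$$0\le L(g)\le KN\|g\|^4,\qquad |L(g)-L(g')|\le CN(\|g\|+\|g'\|)^3\|g-g'\|.\tag{1}$$

The function $\iota$ is concave in the law of $\mathsf Y$, because entropy is concave. Moreover,
$$0\le\iota(\mathsf Y,m)\le\tfrac12\log(1+\mathbb E\mathsf Y^2/m),\qquad|\iota(\mathsf Y,m)-\iota(\mathsf Y,m')|\le\tfrac12|\log(m/m')|,\tag{2}$$
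$$\iota(\mathsf Y+\mathsf Y',m+m')\le\iota(\mathsf Y,m)+\iota(\mathsf Y',m').\tag{3}$$
The first upper bound is the maximum entropy property, with equality for centered Gaussian $\mathsf Y$. The second holds because $\iota$ decreases in $m$ while $h(\mathsf Y+\sqrt m\xi)$ increases. For (3), add independent noises to $\mathsf Y$ and $\mathsf Y'$, then use data processing and subadditivity of entropy.

**Lemma 4.** Under (A), $\Lambda_{ij}''(\tau)\le C\tau^2$ for $|\tau|\ge1$. Also, (T) implies (R).

*Proof.* Let $X$ be an entry with its law tilted by $e^{\tau X}$. For $c\in\mathbb R$ and $0<\eta\le1$,
$$\mathbb Ee^{\eta|\tau||X-c\tau|}\le\sum_\pm\exp\big(\Lambda((1\pm\eta)\tau)-\Lambda(\tau)\mp\eta c\tau^2\big)=:e^A .$$
By Markov's inequality, $\Lambda''(\tau)^{1/2}\le\|X-c\tau\|_{L^2}\le(A+\sqrt2)/(\eta|\tau|)$. Taking $c=0$ and $\eta=1$ gives the first claim.

Under (T), fix $\eta<1$ and let $c$ be the value of $\psi$, or $\psi_\Delta$, at $\operatorname{sgn}(\tau)\infty$. Then $A\le\log2+(c\eta^2/2+o(1))\tau^2$ uniformly as $N,|\tau|\to\infty$. So $\Lambda''(\tau)/\tau^2\le c^2\eta^2/4+o(1)$. Let $\eta\to0$. ∎

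**Lemma 5.** There are events $\Omega_N$ with $N^{-1}\log\mathbb P(\Omega_N^c)\to-\infty$ and the following property. For each large $B$, on $\Omega=\Omega_N\cap\{\|H\|_{op}\le B\}$,
$$\frac1N\sum_i\Big|f(H)_{ii}-\int f\,d\mu_i\Big|\to0,$$
uniformly in $H$ and in $f$ ranging over a compact subset of $C[-B,B]$.

*Proof.* Fix $z$ with large imaginary part and let $G=(z-H)^{-1}$. In the Schur complement formula for $1/G_{ii}$, the quadratic form has conditional variance $O(1/N)$. Removing row and column $i$ changes $G$ by $O(1)$ in trace norm. Hence
$$1/G_{ii}=z-a_i-N^{-1}\sum_j\sigma_{ij}G_{jj}+O_{L^1}(N^{-1/2}).$$
Thus $\Delta=\max_i\mathbb E|G_{ii}-m_i(z)|$ satisfies $\Delta\le(\Im z)^{-2}(2K\Delta+o(1))$, and $\Delta\to0$.

For $\beta\in\{\pm1,\pm\sqrt{-1}\}^N$ let $\varphi(X)=\Re\sum_i\beta_iG_{ii}$. In the Hilbert–Schmidt norm, $\varphi$ has first derivative $O(1)$ and second derivative $O(1/N)$. So on a ball $\|X\|_{HS}\le C_1N$ it is the difference of the convex $O(1)$-Lipschitz functions
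$$\varphi+C\|X\|_{HS}^2/N\quad\text{and}\quad C\|X\|^2_{HS}/N.$$
Extend both to the whole space with these properties.

Let $\tilde X_{ij}=X_{ij}1_{|X_{ij}|\le N^{1/4}}$. For small $c$ we have $\mathbb Ee^{cX_{ij}^2}\le2$ and $\mathbb Ee^{c(X_{ij}-\tilde X_{ij})^2}=1+o(1)$. By Chernoff's bound, $\|X\|_{HS}\le C_1N$ and $\|X-\tilde X\|_{HS}\le\varepsilon N$ outside an event of probability $e^{-c_\varepsilon N^2}$.

Talagrand's inequality for $\tilde X$ now shows that $\varphi(X)$ is within $C\varepsilon N$ of a constant, except with probability $Ce^{-c_\varepsilon N^{3/2}}$. Since $\Delta\to0$, we may take this constant to be $\Re\sum\beta_im_i(z)$. A union bound over the $4^N$ choices of $\beta$ shows that $N^{-1}\sum|G_{ii}-m_i(z)|>C\varepsilon$ has superexponentially small probability.

Take $z_k$ with $\Im z_k\to\infty$. The functions $(z_k-\cdot)^{-1}$ span a dense subspace of $C[-B,B]$, since a measure annihilating them has vanishing Stieltjes transform. A diagonal argument concludes. ∎

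Put $\Theta(z)=\mathbb EV_z(\gamma^z)-h(\gamma^z)$. If $Y\in\mathcal Y_R$ and $p$ is the density of $g=Y+\gamma^z$, then by definition
$$\mathbb E[V_z(g)+\log p(g)]=\Theta(z)+NF_{N,z}(Y).\tag{4}$$

**Lemma 6.** Let $x_0>\bar r$ and $\delta>0$. On $\Omega\cap\{\lambda\le x_0\}$, uniformly in $z\ge x_0+\delta$,
$$\tfrac12\log\det\frac{z-H}{2\pi}=\Theta(z)+o(N).$$

*Proof.* Expanding $\Lambda_{ij}$ gives, with $m_i=m_i(z)$,
$$\Theta(z)=\tfrac12\sum_i(z-a_i)m_i-\frac1{4N}\sum_{i,j}\sigma_{ij}m_im_j-\tfrac12\sum_i\log(2\pi em_i)+O(\sqrt N).$$
By the Dyson equation, the explicit part has derivative $\frac12\sum m_i(z)$, as in [DGH, Lemma 3.1]. Comparing at $z=\infty$ shows that it equals $\frac12\sum_i\int\log\frac{z-s}{2\pi}\,\mu_i(ds)$. Apply Lemma 5 to the relatively compact family $s\mapsto\log\frac{z-\min(s,x_0)}{z-x_0}$. ∎

## 3. The upper bound

**Proposition 7.** Assume (A) and $x>\bar r$. For all $T,b,\varepsilon>0$ there are $\delta,R$ such that, for large $N$,
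$$\mathbb P(|\lambda-x|\le\delta)\le e^{-bN}+e^{-N(I_{N,T,R}(x)-\varepsilon)}.$$

*Proof.* Choose $B$ with $\mathbb P(\Omega^c)\le e^{-bN}$. Let $\mathcal E_0=\Omega\cap\{|\lambda-x|\le\delta\}$, which we may assume has positive probability, and let $z=x+2\delta$. Below, $C$ does not depend on $\delta\le1$ or on the integer $R$. Terms $o(1)$ refer to $N\to\infty$ with $\delta,R$ fixed.

*Step 1: making the eigenvector almost pairwise independent.* Choose measurably a top eigenvector of norm $\|\cdot\|=T+1$. Round its coordinates towards zero to $R^{-1}\mathbb Z$, and call the result $y$. On $\mathcal E_0$,
$$T\le\|y\|\le T+1,\qquad y^\top(z-H)y\le CN(\delta+R^{-2}).\tag{5}$$

Let $w_i=y_i1_{|y_i|>R}$ and $n=\lceil(T+1)^2N\rceil$. The integer vector $Rw$ has at most $n/R^2$ nonzero coordinates and $\ell^1$ norm at most $n$. So the number of possible $w$ is at most
$$\sum_{k\le n/R^2}2^k\binom Nk\binom nk\le e^{N\eta(R)},\qquad\text{where }\eta(R)\to0\text{ as }R\to\infty.$$
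Condition on $\mathcal E_0$ and then on the most likely value of $w$. Let $J$ be its support. Each $y_i$ now takes at most $d=2R^2+1$ values.

Let $i_0,i_1,\dots$ be independent uniform indices. Let $h_k$ be the average Shannon entropy of $y_{i_0}$ given $y_{i_1},\dots,y_{i_k}$. This sequence decreases within $[0,\log d]$, so $h_k-h_{k+1}\le(\log d)/\sqrt N$ for some $k\le\sqrt N$. This difference is the average conditional mutual information of $y_{i_0}$ and $y_{i_{k+1}}$.

Fix $i_1,\dots,i_k$ for which the same bound holds. By Markov's inequality, some value of $(y_{i_1},\dots,y_{i_k})$ has probability at least $\frac12d^{-\sqrt N}$ and makes the average pairwise mutual information at most $2(\log d)/\sqrt N$. Conditioning on this value gives an event $\mathcal E\subset\mathcal E_0$ with
$$\mathbb P(\mathcal E)\ge\mathbb P(\mathcal E_0)\,e^{-N(\eta(R)+o(1))}.\tag{6}$$

From now on $H$ has law $\mathbb P(\cdot\mid\mathcal E)$. Let $Y$ have independent coordinates with the same marginals as $y$. Then $Y\in\mathcal Y_R$ and $\mathbb E\|Y\|^2\ge T^2$.

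*Step 2: adding resolvent noise.* Let $G=(z-H)^{-1}$, so that $0<G\le1/\delta$. Given $H$, let $\zeta\sim\mathcal N(0,G)$. For $t\in[0,1]$ put
$$g=ty+\zeta,\qquad\tilde g=tY+\gamma^z,$$
and let $p=\prod p_i$ be the density of $\tilde g$. All estimates below are uniform in $t$.

By Lemma 5, $N^{-1}\sum|G_{ii}-m_i(z)|=o(1)$. Also $N^{-2}\sum G_{ij}^2\le\delta^{-2}/N$. Together with Step 1 and Pinsker's inequality, this gives
$$N^{-2}\sum_{i\ne j}d_{TV}\big((g_i,g_j),(\tilde g_i,\tilde g_j)\big)=o(1).\tag{7}$$

The variables $g_i-tw_i$ and $\tilde g_i-tw_i$ have moments of every order bounded uniformly in $i,N$. Moreover $|\log p_i(s)|\le C_R(1+(s-tw_i)^2)$. So (7) and Cauchy–Schwarz give
$$\mathbb E\log p(g)=\mathbb E\log p(\tilde g)+o(N).$$
The expected quadratic parts of $V_z(g)$ and $V_z(\tilde g)$ also differ by $o(N)$, since $\mathbb Eg_i^2=t^2\mathbb Ey_i^2+\mathbb EG_{ii}$.

To compare $L$, replace the coordinates in $J$ of both vectors by $tw_i$. We have $\mathbb E\|\zeta1_J\|^2\le CR^{-2}+o(1)$ and, since $\operatorname{Tr}G\le CN$, also $\mathbb E\|g\|^6\le C$. The same bounds hold for $\gamma^z$ and $\tilde g$. By (1), the replacement changes $\mathbb EL$ by at most $N(C/R+o(1))$. After it, $L$ has the form
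$$\text{const}+\sum_{j\notin J}f_j(g_j)+\frac1N\sum_{i<j,\ i,j\notin J}f_{ij}(g_i,g_j),$$
with deterministic functions $0\le f_j(s)\le C(s^2+s^4)$ and $0\le f_{ij}(s,s')\le Ks^2s'^2$. By (7), the two expectations now differ by $o(N)$. Using (4), we conclude that
$$\mathbb E[V_z(g)+\log p(g)]\ge\Theta(z)+NF_{N,z}(tY)-N(C/R+o(1)).\tag{8}$$

*Step 3: the entropy inequality.* Relative to $\mathbb P\otimes\mathrm{Leb}$, the pair $(H,g)$ has density $1_{\mathcal E}\,n_H(g)/\mathbb P(\mathcal E)$, where $n_H$ is the density of $\mathcal N(ty,G)$. Another probability density is $p(g)e^{g^\top Wg/2-L(g)}$. Since relative entropy is nonnegative,
$$\log\mathbb P(\mathcal E)\le\mathbb E\big[\log n_H(g)+\tfrac12g^\top(z-H)g\big]-\mathbb E[V_z(g)+\log p(g)].$$
The first expectation equals
$$\mathbb E\Big[\tfrac12\log\det\frac{z-H}{2\pi}+\tfrac12t^2y^\top(z-H)y\Big].$$
By (1) and (2), $|F_{N,z}(tY)-F_{N,x}(tY)|\le C\delta$. Lemma 6, (5), (6) and (8) now give
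$$N^{-1}\log\mathbb P(\mathcal E_0)\le-F_{N,x}(tY)+C(\delta+1/R)+\eta(R)+o(1).$$
The vector $Y$ does not depend on $t$. Optimize over $t$, and take $\delta$ small and $R$ large. ∎

## 4. The lower bound

**Proposition 8.** Assume (A). Let $\delta>0$, $\bar r<\ell\le x-2\delta$ and $b\ge0$. There is $T$ with the following property. Fix any $R$, and suppose that along a sequence of $N$ there are $Y\in\mathcal Y_R$ with
$$\mathbb E\|Y\|^2\ge T^2,\qquad\sup_{0\le t\le1}F_{N,x}(tY)\le b.$$
Suppose also that (R) holds, or that all coordinates of $Y$ are bounded by $R$. Then along this sequence
$$\mathbb P(|\lambda-\ell|\le\delta)\ge e^{-N(b+o(1))}.$$

*Proof.* We may assume $\mathbb E\|Y\|^2=T^2$, so that $\|Y\|^2\le T^2+R^2$ surely. Define
$$d\mathbb P^g=e^{g^\top Wg/2-L(g)}\,d\mathbb P,\qquad\pi(g)=\mathbb P^g(\lambda>\ell).$$
The function $\pi$ is continuous, and $\pi(0)\to0$ because $\ell>\bar r$.

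*Step 1: the far endpoint.* On $\{\lambda\le\ell\}$ we have $g^\top Wg\le g^\top(\ell-D)g$. Hence
$$1-\pi(g)\le e^{V_\ell(g)},\qquad V_\ell(g)\le V_x(g)-\delta N\|g\|^2.$$
By the hypothesis and (2),
$$N^{-1}\mathbb EV_\ell(Y+\gamma^x)\le b+C+\tfrac12\log(1+CT^2)-\delta T^2,$$
with $C$ independent of $T,R$. Fix $T$ so that the right side is at most $-2$. From now on, constants may depend on $T,R$.

The variable $V_\ell(Y+\gamma^x)$ is $O(N)$ in $L^2$. By Cauchy–Schwarz it is at most $-N$ with probability bounded away from zero. On that event $\pi(Y+\gamma^x)>1/2$.

*Step 2: crossing the level set.* With distances measured in $\|\cdot\|$, let
$$f(g)=\operatorname{dist}(g,\{\pi\le\tfrac12\})-\operatorname{dist}(g,\{\pi\ge\tfrac12\}).$$
Then $f$ is $2$-Lipschitz and $f(0)<0$. By continuity of $\pi$ on segments, $|f(g)|=\operatorname{dist}(g,\{\pi=\frac12\})$.

Consider the following $L^2$-continuous path of random vectors. First take $g=\gamma^z$ with $z$ decreasing from $\infty$ to $x$, where $\gamma^\infty=0$. Then take $g=tY+\gamma^x$ with $t$ increasing from $0$ to $1$. Uniformly along this path,
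$$\mathbb E|f(g)-\mathbb Ef(g)|=O(N^{-1/4}).\tag{9}$$

Indeed, averaging over the Gaussian part costs $O(N^{-1/2})$ by the Poincaré inequality. What remains is a Lipschitz function of $Y$. By the bounded differences inequality, the expected Hamming distance from $Y$ to any set of probability at least $1/2$ is $O(\sqrt N)$. Each coordinate has range at most $2R$, so the expected $\|\cdot\|$-distance is $O(N^{-1/4})$. Applying this to the two sides of a median proves (9).

By Step 1 and (9), $\mathbb Ef(g)\ge-o(1)$ at the end of the path. If this mean is nonpositive, select the endpoint. Otherwise select a point where the mean vanishes. We obtain $g=tY+\gamma^z$ with $x\le z<\infty$, where $t=0$ or $z=x$, and with $\mathbb E|f(g)|=o(1)$. By (4), its density $p$ satisfies
$$\mathbb E[V_z(g)+\log p(g)]\le\Theta(z)+Nb.\tag{10}$$

There is therefore an event $\mathcal A$ of probability $1-o(1)$ on which $\|g\|\le C$ and some $g'$ satisfies
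$$\pi(g')=1/2,\qquad\|g-g'\|=o(1).$$
When all coordinates of $Y$ are bounded by $R$, we may also require $\max|g_i|\le\log N$ on $\mathcal A$.

*Step 3: concentration under $\mathbb P^{g'}$.* Under this law the entries are independent. They are tilted by $\tau_{ij}=g_i'g_j'/\sqrt N$, halved on the diagonal, and $\sum\tau_{ij}^2=O(N)$. We claim that for every $\kappa>0$ there is $\rho$ such that, for large $N$,
$$\sum_{|\tau_{ij}|>\rho}\Lambda''_{ij}(\tau_{ij})\le\kappa N.$$
Under (R) this is immediate. In the bounded case, the tilts defined by $g$ are uniformly $o(1)$, and their squared Euclidean distance from $(\tau_{ij})$ is $o(N)$. So $\sum_{|\tau_{ij}|>1}\tau_{ij}^2=o(N)$, and Lemma 4 proves the claim.

Replace the entries with $|\tau_{ij}|>\rho$ by their means. This changes $\lambda$ by at most $\sqrt{2\kappa}$ in $L^2$. The other entries satisfy $\mathbb E^{g'}e^{|X_{ij}|}\le2e^{K(\rho+1)^2}$, so truncating them at $N^{1/4}$ changes nothing with probability $1-o(1)$. Since $\lambda$ is convex and $\sqrt{2/N}$-Lipschitz in the entries, Talagrand's inequality applies.

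For small $\kappa$, we obtain an interval of length $\delta$ that contains $\lambda$ with $\mathbb P^{g'}$-probability at least $3/4$. As $\pi(g')=1/2$, this interval contains $\ell$.

By Cauchy–Schwarz, $\mathbb P^{g'}(\Omega^c)\le\mathbb P(\Omega^c)^{1/2}e^{L(\sqrt2g')/2}$, which tends to zero if $B$ is large. Thus $\mathcal E=\Omega\cap\{|\lambda-\ell|\le\delta\}$ satisfies $\mathbb P^{g'}(\mathcal E)\ge1/2$.

On $\mathcal E$ the norm of $W$ is bounded, so (1) gives $d\mathbb P^g/d\mathbb P^{g'}=e^{o(N)}$ there. Hence $\mathbb P^g(\mathcal E)\ge e^{-o(N)}$, uniformly on $\mathcal A$.

*Step 4: Gaussian integration.* By Fubini's theorem,
$$\mathbb E\Big[1_{\mathcal E}\det\Big(\frac{z-H}{2\pi}\Big)^{-1/2}\Big]=\int_{\mathbb R^N} e^{-V_z(v)}\,\mathbb P^v(\mathcal E)\,dv\ge e^{-o(N)}\,\mathbb E\big[1_{\mathcal A}e^{-V_z(g)-\log p(g)}\big].$$
By Lemma 6, the left side is $\mathbb P(\mathcal E)e^{-\Theta(z)+o(N)}$.

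The variance of $V_z(g)+\log p(g)$ is $O(N^2)$, uniformly along the path. This follows from (1), from the boundedness of $(z-a_i)m_i(z)$, and because $\log p(g)$ differs from a constant by $O(N+\sum\xi_i^2)$. So conditioning on $\mathcal A$ changes the mean by $o(N)$. By Jensen's inequality and (10), the right side is at least $e^{-\Theta(z)-Nb-o(N)}$. ∎

**Proof of Theorem 2.** Proposition 7 gives "$\ge$" in both identities. For "$\le$", let $b$ exceed the right side. Fix a small $\delta$, put $\ell=x-2\delta$, and take $T$ from Proposition 8. For some $R$ we have $I_{N,T,R}(x)<b$ for all large $N$, or along a subsequence in the $\liminf$ case. Proposition 8 gives $\mathbb P(|\lambda-x|\le3\delta)\ge e^{-N(b+o(1))}$ for those $N$. ∎

## 5. Passing to the limit

**Lemma 9.** (i) If $f>0$ is continuous on $U$ and $1/f+a+Sf\le x$, then $r\le x$.

(ii) Under (P), $\bar r\le r$, and $\max_i|m_i(x)-m(u_i,x)|\to0$ for $x>r$. Also $N^{-1}\sum\mu_i\to\mu:=\int\mu_u\,\alpha(du)$, and $r=\max\operatorname{supp}\mu$.

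*Proof.* (i) Shift $a$ and $x$ so that $a\ge0$; then $x>0$. Iterate $m\mapsto z^{-1}(1+am+mSm)$ starting from $0$. The iterates are polynomials in $1/z$ with nonnegative coefficients, and the coefficient of $z^{-k-1}$ is eventually the $k$-th moment of $\mu_u$. At $z=x$ all iterates are at most $f$, by induction. So the $k$-th moment is at most $f(u)x^{k+1}$, and $\operatorname{supp}\mu_u\subset[-x,x]$.

(ii) The Dyson equation shows that $m(\cdot,x)$ is continuous for $x>r$. Applying (i) to the finite system with $f_i=m(u_i,x)$ gives $r_N\le x+o(1)$.

The moment recursion shows that each moment of $\mu_u$ is continuous in $u$, and that each moment of $\mu_i-\mu_{u_i}$ tends to zero uniformly in $i$. Polynomial approximation gives the two convergence claims. Finally, if $\mu$ vanishes on an open set, so does almost every $\mu_u$. By weak continuity and full support, so does every $\mu_u$. ∎

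**Proposition 10.** Assume (A), (P), (T) and $x>r$.

(a) Let $|\omega|>T$ and $\varepsilon>0$. There is $R$ such that, for all large $N$, some $Y\in\mathcal Y_R$ satisfies $\mathbb E\|Y\|^2\ge T^2$ and
$$F_{N,x}(tY)\le F_x(t\omega)+\varepsilon\qquad(0<t\le1).$$
If $\omega$ has no atoms, all coordinates of $Y$ are bounded by $R$, and (T) is not needed.

(b) For all $T,R$ we have $\liminf_NI_{N,2T,R}(x)\ge I_T(x)$.

*Proof.* By (T),
$$\frac{L(g)}N=\frac1{4N^2}\sum_{i\ne j}g_i^2g_j^2\,\psi\Big(u_i,u_j,\frac{g_ig_j}{\sqrt N}\Big)+\frac1{8N^2}\sum_ig_i^4\,\psi_\Delta\Big(u_i,\frac{g_i^2}{2\sqrt N}\Big)+o(1)\|g\|^4.\tag{11}$$
Write $\gamma=\gamma^x$, and note that $\mathbb EL(\gamma)/N\to\frac14\langle m,Sm\rangle$. By (P), we can couple a uniform index $\mathsf i$ with $\mathsf u\sim\alpha$ so that $\operatorname{dist}(u_{\mathsf i},\mathsf u)\to0$ in probability. Then $m_{\mathsf i}(x)-m(\mathsf u)\to0$ in probability.

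(a) We may assume that $\mathsf Y$ is bounded. Indeed, replace it by $\mathsf Y1_{|\mathsf Y|\le R}$ and let $R\to\infty$. All terms of $F_x(t\omega)$ except the last converge uniformly in $t$, by dominated convergence. By (2) and (3), for any $\eta\in(0,1)$ the mutual information drops by at most
$$-\tfrac12\log(1-\eta)+C\eta^{-1}\mathbb E[\mathsf Y^21_{|\mathsf Y|>R}],$$
which can be made arbitrarily small.

Take $\mathsf i$ and $\mathsf Y$ conditionally independent given $\mathsf u$. Let the $Y_i$ be independent, with the law of $\mathsf Y$ given $\mathsf i=i$. Concavity and (2) give, uniformly in $t$,
$$N^{-1}\sum_i\iota(tY_i,m_i)\ge\int\iota(t\mathsf Y_u,m(u))\,\alpha(du)-o(1).$$

Now insert the atoms. If $e_k=0$, overwrite $\lceil c_k\sqrt N/s_k^2\rceil$ coordinates by $s_kN^{1/4}$. If $e_k=1$, overwrite one coordinate by $s_k\sqrt N$. Use disjoint sets of indices whose sites tend to $v_k$; these exist because $\alpha$ has full support. Only $O(\sqrt N)$ coordinates change, so the last inequality persists. Also $\mathbb E\|Y\|^2\to|\omega|^2$, and the quadratic terms converge.

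It remains to evaluate (11) at $g=tY+\gamma$. By (1), we may delete the noise on the overwritten coordinates. Call the other coordinates bulk. The argument of $\psi$ behaves as follows.

| Pair of coordinates | Argument of $\psi$ |
|---|---|
| bulk with bulk, or bulk with $e_k=0$ | tends to $0$ |
| bulk $j$ with $e_k=1$ | equals $ts_kg_j$ |
| $e_k=e_l=0$ | equals $t^2s_ks_l$ |
| $e_k+e_l\ge1$ | tends to $\operatorname{sgn}(s_ks_l)\infty$ |

The diagonal sum tends to $\frac18t^4\sum_{e_k=1}c_k^2\psi_\Delta(v_k,+\infty)$. So $\mathbb EL(g)/N\to\mathcal L(t\omega)$. The convergence is uniform in $t$, since the terms with diverging arguments carry a factor $t^4$. If there are no atoms, the Taylor expansion of $\Lambda_{ij}$ replaces (11).

(b) Let $Y\in\mathcal Y_R$ with $\mathbb E\|Y\|^2=4T^2$. Fix an integer $n\ge\max(R,2)$ and put $\rho_j=n^{2^j}$. For large $N$ the sets
$$\{s:\rho_j<|s|<\rho_j^2\}\cup\{s:\sqrt N/\rho_j^2<|s|<\sqrt N/\rho_j\},\qquad0\le j<n,$$
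are disjoint. So for some $\rho=\rho_j$, the coordinates in the corresponding set contribute at most $4T^2/n$ to $\|Y\|^2$. They are constants. Setting them to zero changes $F_{N,x}(tY)$ by $O(n^{-1/2})$, by (1).

Every coordinate is now of one of three kinds:

- *bulk:* bounded by $\rho$;
- *middle:* constant, with $\rho^2\le|Y_i|\le\sqrt N/\rho^2$;
- *large:* constant, with $|Y_i|\ge\sqrt N/\rho$.

Define $\omega$ as follows. Take $(\mathsf i,\mathsf u)$ independent of $Y$, and let $\mathsf Y=Y_{\mathsf i}1_{\{\mathsf i\text{ bulk}\}}$. Give each middle coordinate the atom $(u_i,0,Y_iN^{-1/4},Y_i^2/N)$, and each large coordinate the atom $(u_i,1,Y_iN^{-1/2},Y_i^2/N)$.

Then $|\omega|\ge T$, and the quadratic terms of $F_{N,x}(tY)$ and $F_x(t\omega)$ differ by $o(1)$. Now $\mathsf Y_u$ is a mixture, so concavity and (2) give
$$\int\iota(t\mathsf Y_u,m(u))\,\alpha(du)\ge N^{-1}\sum_i\iota(tY_i,m_i)-o(1).$$

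We compare the expectation of (11) at $g=tY+\gamma$ with $\mathcal L(t\omega)$. There are $O(N\rho^{-4})$ non-bulk indices, so deleting their noise in both expressions costs $O(\rho^{-2})$. The remaining errors are as follows.

- Bulk–bulk and bulk–large terms agree up to $o(1)$, by the coupling and the continuity of $\psi$.
- For a middle $i$ and a bulk $j$, the argument of $\psi$ is at most $(\rho+|\gamma_j|)/\rho^2$ in absolute value. Since $g_j^2\le2Y_j^2+2\gamma_j^2$ with $Y_j,\gamma_j$ independent, replacing the argument by $0$ has a total cost that tends to $0$ as $\rho\to\infty$.
- Middle–middle terms with $i\neq j$ agree exactly.
- For middle–large, large–large and large diagonal terms, the argument is at least $t^2\rho$ in absolute value, and the total weight is $O(t^4)$. Replacing the argument by $\pm\infty$ has a cost that tends to $0$ as $\rho\to\infty$, uniformly in $t$.
- The other diagonal terms, in either expression, total $O(\rho^{-4})+o(1)$.

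For fixed $n$, the number $\rho\ge n$ takes finitely many values. Thus
$$F_{N,x}(tY)\ge F_x(t\omega)-\varepsilon_n-o(1)$$
uniformly in $Y$ and $t$, where $\varepsilon_n\to0$ as $n\to\infty$. This proves (b). ∎

**Proof of Theorem 1.** For $x>r$, Lemmas 4 and 9, Theorem 2 and Proposition 10 show that the upper and lower local exponential rates at $x$ both equal $I(x)$.

For $x<r$, the measure $\mu$ charges $(x,\infty)$. By Lemmas 5 and 9 and the norm bound, $\mathbb P(\lambda\le x)$ is then superexponentially small. Since $\bar r\le r$, it follows that $\lambda\to r$ in probability, so the local rate at $r$ is $0$.

These local limits give the weak LDP [DZ, Theorem 4.1.11]. The norm bound gives exponential tightness, hence the full LDP with a good rate function.

If $r<x'<x$, repeat the lower bound in the proof of Theorem 2 with $\ell=x'$. This gives $I(x')\le I(x)$. Positivity is proved in the next section. ∎

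## 6. Proof of Theorem 3

For $\theta>0$,
$$\frac d{d\theta}\Phi_x(\theta q)=\frac\theta2\Big[\int\frac{q^2}{1+\theta q}\,d\alpha-\langle mq,S(mq)\rangle\Big].\tag{12}$$
The bracket is nonincreasing in $\theta$. (The resulting unimodality was noted in [DGH].) Let
$$\chi(s)=s-\log(1+s)-\frac{s^2}{2(1+s)}.$$
Since $\chi'(s)=s^2/(2(1+s)^2)$, the function $\chi$ is convex, increasing and unbounded on $[0,\infty)$. For every $q\geq0$,
$$\text{either}\quad\sup_{0\le\theta\le1}\Phi_x(\theta q)\ge I_G(x)\quad\text{or}\quad\Phi_x(q)\ge\tfrac12\chi\Big(\int q\,d\alpha\Big).\tag{13}$$
Indeed, suppose $q\ne0$. If the bracket is nonpositive at $\theta=1$, the first alternative holds. Otherwise $\Phi_x(q)\ge\frac12\int\chi(q)\,d\alpha$, and Jensen's inequality gives the second.

Given $\omega$, put $q(u)=\mathbb E\mathsf Y_u^2/m(u)$. The Dyson equation and (2) give
$$F_x(\omega)\ge\Phi_x(q)+\tfrac12\sum_kc_k\Big(x-a(v_k)-\mathbb E[Z^2\psi(v_k,\mathsf u,e_ks_kZ)]\Big)-\tfrac14\sum_{k,l}c_kc_l\Psi_{kl},\tag{14}$$
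with equality if every $\mathsf Y_u$ is centered Gaussian. Taking such configurations without atoms shows that $I\le I_G$.

**Part (a).** First take Gaussian entries with variances $(1+1_{i=j})\sigma(u_i,u_j)$. Then (T) holds, with $\psi=\sigma$ and $\Psi_{kl}=\sigma(v_k,v_l)$. The parenthesis in (14) equals $1/m(v_k)-S(mq)(v_k)$.

Let $B_k$ be small balls around $v_k$, and put
$$\tilde q=q+\sum_k\frac{c_k1_{B_k}}{m\,\alpha(B_k)},\qquad\text{so that}\qquad\int m\tilde q\,d\alpha=|\omega|^2.$$
Since $\tilde q\ge q$, (14) gives $F_x(t\omega)\ge\Phi_x(t^2\tilde q)-o(1)$ as the balls shrink, uniformly in $t\le1$. By (13),
$$I_T(x)\ge\min\big(I_G(x),\tfrac12\chi(T^2/\max m)\big).$$
So $I=I_G$ for this Gaussian model. Gaussian concentration of $\lambda$ then shows that $I_G>0$ on $(r,\infty)$.

For a general array as in (a), $L(g)$ is at most its Gaussian counterpart plus $o(N)\|g\|^4$. In the two models, the numbers $m_i(x)$ and $\mathbb EL(\gamma^x)/N$ agree up to $o(1)$. So $I_{N,T,R}(x)$ is at least its Gaussian counterpart minus $o(1)$, and Proposition 7 gives the upper bound.

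The lower bound follows from Proposition 10(a) without atoms and the bounded case of Proposition 8. The points $x\le r$ are handled as in Theorem 1.

**Part (b).** Suppose $m\le M$. Since $|e_ks_k|\le|\omega|$ and $\psi$ is bounded and uniformly continuous,
$$\mathbb E[Z^2\psi(v_k,\mathsf u,e_ks_kZ)]-Sm(v_k)\to0\qquad\text{as }|\omega|\to0,$$
uniformly in $k$ and in such $x$. Also $x-a-Sm=1/m\ge1/M$. So there is $t_0=t_0(M)>0$ such that, for $|\omega|=t_0$, (14) gives
$$F_x(t\omega)\ge\Phi_x(t^2q)+\frac{t^2}{4M}\sum_kc_k\qquad(0<t\le1).$$
By (13), either $\sup_{t\le1}F_x(t\omega)\ge I_G(x)$, or
$$F_x(\omega)\ge\tfrac12\chi(\mathbb E\mathsf Y^2/M)+\frac1{4M}\sum_kc_k\ge\min\Big(\tfrac12\chi\Big(\frac{t_0^2}{2M}\Big),\frac{t_0^2}{8M}\Big)=:c_M.$$
Hence $I\ge I_{t_0}\ge\min(I_G,c_M)$. This also proves the positivity claimed in Theorem 1.

**Part (c).** Let $M=\max_um(u,x)=m(v,x)$, which increases as $x\downarrow r$.

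*Case 1: $M\to\infty$.* There is $\kappa>0$ with $Sm(v)\ge2\kappa$ for all $x$ near $r$. If $a=0$ and $\sigma\not\equiv0$, this is because $Sm(v)=x-1/M\to r$, and $r>0$ since $\mu$ has mean zero and positive variance. Under the other hypothesis, it is because $m$ and $S1$ are bounded below.

Choose a ball $B$ around $v$ on which $Sm\ge\kappa$ and $m\ge M/2$, and put
$$q=\sqrt\kappa+\frac{1_B}{\sqrt\kappa\,m\,\alpha(B)}.$$
The cross term gives $\langle mq,S(mq)\rangle\ge2\kappa$. The function $s-\log(1+s)$ is $1$-Lipschitz and at most $s^2/2$ on $[0,\infty)$. Hence, for all $\theta\ge0$,
$$\Phi_x(\theta q)\le\frac{\theta}{\sqrt\kappa M}-\frac{\kappa\theta^2}4\le\frac1{\kappa^2M^2}\to0.$$

*Case 2: $M$ stays bounded.* By the Dyson equation, the functions $m(\cdot,x)$ are equicontinuous. They converge uniformly to a positive solution $m_r$ of the equation at $z=r$. Let $\mathcal T f=m_rS(m_rf)$, a compact self-adjoint operator on $L^2(\alpha)$.

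Suppose $\|\mathcal T\|<1$. Then $k=m_r(1-\mathcal T)^{-1}m_r$ is continuous and satisfies $k/m_r^2-Sk=1$. So $f=m_r+\varepsilon k$ satisfies $1/f+a+Sf=r-\varepsilon+O(\varepsilon^2)$. This contradicts Lemma 9(i).

Thus $\|\mathcal T\|\ge1$. The absolute value $q$ of an extremal eigenfunction is continuous and satisfies $\langle q,\mathcal Tq\rangle\ge\int q^2\,d\alpha>0$. For any $\theta_0>0$, the bracket in (12) is then negative at $\theta_0$ when $x$ is near $r$. Hence $I_G(x)\le\frac14\theta_0^2\int q^2\,d\alpha$ for such $x$, and $I_G(x)\to0$.

The remaining claims of (c) follow from (b).

**Part (d).** Let $A=\max a=a(v)$ and $n=1/m(v)>0$. Since $\sigma\equiv1$, we have $m=1/(n+A-a)$. Put
$$q_*=\frac n{A-a},\qquad c=n-\int mq_*\,d\alpha.$$
The hypothesis on $a$ gives $c>0$. Define
$$\varphi(\theta)=\tfrac12\int(\theta q_*-\log(1+\theta q_*))\,d\alpha+\tfrac12\theta cn-\tfrac14\theta^2n^2.$$
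The ratio $\varphi'(\theta)/\theta$ is strictly decreasing. It vanishes at $\theta=1$, because $q_*/(1+q_*)=nm$. So $\varphi$ has its unique maximum at $1$.

Any $q\ne0$ can be rescaled so that $\int mq\,d\alpha=n$. Then
$$\Phi_x(q)=\tfrac14n^2+\tfrac12\int\big[(1-nm)q-\log(1+q)\big]\,d\alpha\ge\varphi(1),$$
since $q_*$ minimizes the integrand pointwise. Thus $I_G(x)\ge\varphi(1)$.

Now take $\mathsf Y_u\sim\mathcal N(0,m(u)q_*(u))$ and the two atoms $(v,0,\sqrt{\tau_0},\eta)$ and $(v,0,s,c-\eta)$, where $0<\eta<c$. By the equality case of (14), as $s\to0$,
$$F_x(\sqrt\theta\,\omega)\to\varphi(\theta)-\tfrac14\eta^2\theta^2(\psi(\theta\tau_0)-1),$$
uniformly for bounded $\theta$. So every $I_T(x)$, and hence $I(x)$, is at most the supremum of the right side over $\theta\ge0$.

Near $\theta=1$ the correction is strictly negative. Elsewhere it is at most $\eta^2\theta^2/4$, while $\varphi(\theta)\le\varphi(1)-c'(1+\theta^2)$ there for some $c'>0$. For small $\eta$ the supremum is therefore below $\varphi(1)$, and $I(x)<I_G(x)$. ∎
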